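\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathbf{d}_2}
\newcommand{\e}{\varepsilon}
\renewcommand{\hat}{\widehat}

\title[Long-time convergence by time dilation]{Long-time convergence for
Hamilton--Jacobi equations in the Wasserstein space by time dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bayraktar and Zitridis on the
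long-time convergence of solutions to first-order, possibly non-convex,
Hamilton--Jacobi equations in $\mathcal{P}_2(\T^d)$. Their integral convexity
assumption concerns only positive values of the normalized Hamiltonian, but we
show that it forces a convexity inequality at all values. Convergence then
follows by comparing a convex combination of the solution and an ergodic
solution with a time dilation of the solution. The argument needs a weaker
hypothesis and gives an explicit lower bound on the time derivative.
Well-posedness and the ergodic problem are treated directly, without particle
approximations.
\end{abstract}

\maketitle

\section{Introduction}

Write $\PP$ for the set of probability measures on the torus
$\T^d=\R^d/\mathbb{Z}^d$. With the Wasserstein distance $\dd$, it is a compact
metric space. Given $H\colon\T^d\times\R^d\times\PP\to\R$ and
$G\colon\PP\to\R$, we study the Hamilton--Jacobi (HJ) equation
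\begin{equation}\label{HJB}\tag{HJB}
\begin{cases}
\partial_tU+\int_{\T^d}H\big(x,D_mU(t,m,x),m\big)\,m(dx)=0
  &\text{in }(0,\infty)\times\PP,\\
U(0,\cdot)=G&\text{in }\PP,
\end{cases}
\end{equation}
together with its ergodic problem, whose unknown is the pair $(\lambda,V)$:
\begin{equation}\label{E}\tag{E}
\lambda+\int_{\T^d}H\big(x,D_mV(m,x),m\big)\,m(dx)=0\quad\text{in }\PP.
\end{equation}
Bayraktar and Zitridis \cite{BZ} proved that $U(t,\cdot)-\lambda t$ converges
to a solution of \eqref{E} for a class of Hamiltonians that need not be convex
in $p$. Our purpose is to give a simpler proof of their theorem.

\subsection{Hamilton--Jacobi equations in the Wasserstein space}
Equation \eqref{HJB} describes the value of a mean field control problem when
$H$ is convex in $p$. Non-convex Hamiltonians come from zero-sum games. As in
\cite{GMS,BZ}, we interpret the equation by lifting it to a Hilbert space of
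random variables, where the viscosity theory of Crandall--Lions \cite{CL} is
available. In \cite{GMS,BZ} the solution is obtained as a limit of solutions of
$N$-particle equations.

\subsection{Long-time behavior in finite dimensions}
For $\partial_tu+H_0(x,Du)=0$ on $\T^d$, the ergodic problem was solved by
Lions--Papanicolaou--Varadhan \cite{LPV}. Convergence for convex Hamiltonians
goes back to Namah--Roquejoffre \cite{NR} and Fathi \cite{F}; see also
Davini--Siconolfi \cite{DS}. Barles--Souganidis \cite{BS} reached non-convex
Hamiltonians by proving that $u$ is asymptotically monotone in time. They
derive a variational inequality for an extremum, over a second time variable,
of a quotient built from $u$ and an ergodic solution. Barles--Ishii--Mitake
\cite{BIM} simplified this argument by replacing the quotient with a linear
combination. Their proof retains the extremum over a second time, the
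variational inequality, and a tripling of the space variable.

\subsection{The problem in infinite dimensions and our results}
Weak KAM theory on $\PP$ was developed for mechanical Hamiltonians by
Gangbo--Tudorascu \cite{GT}. The proof in \cite{BZ} carries the quotient method
of \cite{BS} over to the Hilbert space, under an integral form of the
assumption of \cite{BS}.

Our main observation, Lemma~\ref{hidden}, is that the integral assumption
contains more convexity than its finite-dimensional model. With it, asymptotic
monotonicity follows from the ordinary comparison principle. We need no
extremum over a second time, no variational inequality and no tripling of
variables. The remaining assertions of the theorem follow from Perron's method
and the order properties of the solution semigroup. No result of \cite{BZ} is
used, and all the viscosity theory we need is proved here from Stegall's
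variational principle.

Several ideas are borrowed. The reduction to asymptotic monotonicity is from
\cite{BS}, and the linear combination of the solution with an ergodic solution
is used in \cite{BIM}. Bounding a time derivative by dilating time and
comparing is the device of B\'enilan--Crandall \cite{BC}. It is also related to
the reparametrization of curves in \cite{DS}. Other one-sided bounds on
$\partial_tu$ appear in \cite{BCh}. Perron's method for HJ equations is due to
Ishii \cite{I}.

\subsection{Organization of the paper}
Section~\ref{sec:main} contains the hypotheses, the theorem and the idea of the
proof. Section~\ref{sec:visc} sets up the solution semigroup, and
Section~\ref{sec:proof} proves the theorem. Two standard arguments, the
calculus of superdifferentials and Perron's method, are written out in
Appendix~\ref{app}.

\subsection{Notation}
As in \cite{BZ}, $(\Omega,\mathcal F,\mathbb P)$ is an atomless probability
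space for which $\HH=L^2(\Omega;\R^d)$ is separable. Its measure algebra is
then isomorphic to that of $[0,1)$ with Lebesgue measure
\cite[\S41, Theorem C]{Ha}. The induced linear isometry of $L^2$ spaces
preserves joint laws, so we take $\Omega=[0,1)$. The norms of $\HH$, of the
Hilbert space $\R\times\HH$ and of $C(\PP)$ are $\|\cdot\|_2$, $|\cdot|$ and
$\|\cdot\|_\infty$.

Let $\pi\colon\R^d\to\T^d$ be the projection, and let $m_X$ be the law of
$\pi(X)$. Every element of $\PP$ has this form. Hats denote lifts:
\[
\hat G(X)=G(m_X),\qquad \hat U(t,X)=U(t,m_X),\qquad
\hat H(X,P)=\mathbb E\big[H(\pi(X),P,m_X)\big].
\]

\section{Assumptions and Main results}\label{sec:main}

\subsection{Assumptions}
The standing hypotheses are those of \cite{BZ}.

\medskip\noindent\textbf{(A1)} There are $C_H,c_H,K_0,k_0>0$ such that, for all
values of the arguments,
\begin{gather*}
|H(x,p,m)-H(x',p',m')|\le
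 C_H(1+|p|+|p'|)\big(|x-x'|+|p-p'|+\dd(m,m')\big),\\
c_H|p|^2-k_0\le H(x,p,m)\le C_H|p|^2+K_0 .
\end{gather*}
\textbf{(A2)} The function $G$ is Lipschitz on $(\PP,\dd)$, with constant $C_G$.

\medskip\noindent
By the Cauchy--Schwarz inequality, (A1) gives
\begin{equation}\label{Hhat}
\begin{gathered}
|\hat H(X,P)-\hat H(Y,Q)|\le
 C_H(1+\|P\|_2+\|Q\|_2)\big(2\|X-Y\|_2+\|P-Q\|_2\big),\\
c_H\|P\|_2^2-k_0\le\hat H(X,P)\le C_H\|P\|_2^2+K_0 .
\end{gathered}
\end{equation}
The last hypothesis involves the ergodic constant $\lambda$, which
Proposition~\ref{erg} constructs from (A1) alone.

\medskip\noindent\textbf{(i-SCA$_0$)} For each $\eta>0$ there is $\psi_\eta>0$
such that, whenever $X,P,Q\in\HH$, $\mu\in(0,1)$ and $R=\mu P+(1-\mu)Q$,
\[
\left.\begin{aligned}
\hat H(X,Q)+\lambda&\le0\\ \hat H(X,R)+\lambda&\ge\eta
\end{aligned}\right\}
\ \Longrightarrow\
\hat H(X,R)+\lambda\le\mu\big(\hat H(X,P)+\lambda\big)-\psi_\eta(1-\mu).
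\]

\begin{remark}
Assumption (i-SCA) of \cite{BZ} requires, for some $c_*\ge1$ and every
$\theta\in[0,\eta/2]$, the same implication with $\theta$ in place of $0$ in
the first premise and $\psi_\eta-c_*\theta$ in place of $\psi_\eta$. (The
variable called $P$ there is our $R-Q$.) Thus (i-SCA$_0$) is the case
$\theta=0$ of (i-SCA), and the theorem below contains \cite[Theorem 2.1]{BZ}.
\end{remark}

\subsection{Main result}
Solutions are understood in the $L$-viscosity sense, recalled in
Section~\ref{sec:visc}.

\begin{theorem}\label{main}
Under \textup{(A1)} and \textup{(A2)}, problem \eqref{HJB} has exactly one
solution $U$, and there is exactly one $\lambda\in\R$ for which \eqref{E} has a
Lipschitz solution. If \textup{(i-SCA$_0$)} holds as well, then \eqref{E} has a
Lipschitz solution $V$ such that
\[
\|U(t,\cdot)-\lambda t-V\|_\infty\longrightarrow0\qquad\text{as }t\to\infty.
\]
\end{theorem}

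\subsection{Outline of the proof}
Convergence follows by compactness from the next estimate, a quantitative form
of asymptotic monotonicity.

\begin{proposition}\label{mono}
Assume \textup{(A1)}, \textup{(A2)} and \textup{(i-SCA$_0$)}. There is a
constant $C$, depending only on $H$ and $G$, such that for all $\eta,t,s>0$ and
$m\in\PP$,
\begin{equation}\label{est}
U(t+s,m)-U(t,m)\ge\Big(\lambda-\eta-\frac{C}{\psi_\eta\,t}\Big)s .
\end{equation}
\end{proposition}

To see where it comes from, normalize $\lambda=0$, let $V_0$ solve \eqref{E},
and let $\kappa$ be a suitable multiple of $1-\mu$. We show that
$\mu U+(1-\mu)V_0-\kappa\eta t$ is a subsolution for the Hamiltonian
$(1+\kappa)H$. The dilated function $U((1+\kappa)t,\cdot)$ is a solution for
that Hamiltonian, and comparing the two gives \eqref{est}.

\section{Viscosity solutions}\label{sec:visc}

\subsection{Definitions}
For a function $f$ defined near a point $z$ of a Hilbert space, let $D^+f(z)$
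be the set of gradients $\nabla\phi(z)$, where $\phi$ is $C^1$ near $z$ and
$f-\phi$ has a local maximum at $z$. Put $D^-f=-D^+(-f)$. After multiplication
by a cutoff, $\phi$ may be taken globally defined. If $f$ is $L$-Lipschitz, the
elements of $D^\pm f(z)$ have norm at most $L$.

\begin{definition}
A continuous $u\colon[0,\infty)\times\HH\to\R$ is a \emph{subsolution} if
$a+\hat H(X,P)\le0$ whenever $t>0$ and $(a,P)\in D^+u(t,X)$. It is a
\emph{supersolution} if $a+\hat H(X,P)\ge0$ whenever $t>0$ and
$(a,P)\in D^-u(t,X)$. We apply the same words to a function $U$ on
$[0,\infty)\times\PP$ when they apply to $\hat U$. An \emph{($L$-viscosity)
solution} of \eqref{HJB} is a function $U$ with both properties and with
$U(0,\cdot)=G$.
\end{definition}

Let $\Gamma$ be the group of isometries $\gamma X=X\circ\tau+Z$ of $\HH$, where
$\tau$ is an invertible measure-preserving map of $[0,1)$ and $Z\in\HH$ takes
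values in $\mathbb Z^d$. Then $m_{\gamma X}=m_X$, and we have the familiar
formula
\begin{equation}\label{quot}
\dd(m_X,m_Y)=\inf_{\gamma\in\Gamma}\|\gamma X-Y\|_2 .
\end{equation}
Indeed, both sides are continuous in $(X,Y)$, so we may suppose that $X$ and
$Y$ are constant on each interval $[\frac{i-1}N,\frac iN)$. By Birkhoff's
theorem on doubly stochastic matrices, some permutation $\tau$ of these
intervals gives an optimal coupling, and $Z$ selects nearest representatives.
This proves ``$\ge$'', and ``$\le$'' is clear.

By \eqref{quot}, a function on $[0,\infty)\times\PP$ is continuous, or
Lipschitz, exactly when its lift is. Moreover, every $\Gamma$-invariant
Lipschitz function on $[0,\infty)\times\HH$ is a lift.

We use two standard rules for superdifferentials. The first is a form of the
fuzzy sum rule; see \cite[Chapter 3]{BoZ}. Both are proved in
Appendix~\ref{app}.

\begin{lemma}\label{calc}
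Let $\zeta\in D^+f(z)$, where $f$ is defined near a point $z$ of a Hilbert
space.
\begin{enumerate}
\item[(i)] Suppose $f=f_1+f_2$, with $f_1,f_2$ continuous and one of them
Lipschitz. Then there are $x_n,y_n\to z$ and bounded sequences
$\xi_n\in D^+f_1(x_n)$, $\xi_n'\in D^+f_2(y_n)$ with $\xi_n+\xi_n'\to\zeta$.
\item[(ii)] Suppose $f$ is the supremum of a family $\mathcal S$ of continuous
functions. Then there are $w_n\in\mathcal S$, $x_n\to z$ and
$\xi_n\in D^+w_n(x_n)$ with $\xi_n\to\zeta$.
\end{enumerate}
\end{lemma}

\subsection{Time-dependent problem}

\begin{proposition}\label{comp}
Assume \textup{(A1)}. Let $U_1$ be a subsolution and $U_2$ a supersolution on
$[0,\infty)\times\PP$, one of them Lipschitz. Then
$U_1-U_2\le\max_{\PP}\big(U_1(0,\cdot)-U_2(0,\cdot)\big)$.
\end{proposition}

\begin{proof}
Fix $T,\e>0$. Since $\PP$ is compact, $U_1-U_2-\e/(T-t)$ attains its maximum
over $[0,T)\times\PP$ at some point $(t,m_X)$. If $t>0$, then
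$(\e/(T-t)^2,0)\in D^+(\hat U_1-\hat U_2)(t,X)$. Lemma~\ref{calc}(i) gives
bounded sequences $(a_n,P_n)\in D^+\hat U_1(t_n,X_n)$ and
$(b_n,Q_n)\in D^-\hat U_2(s_n,Y_n)$, at points tending to $(t,X)$, with
$a_n-b_n\to\e/(T-t)^2$ and $P_n-Q_n\to0$. But by \eqref{Hhat},
\[
a_n-b_n\le\hat H(Y_n,Q_n)-\hat H(X_n,P_n)\longrightarrow0,
\]
a contradiction. So the maximum is attained at $t=0$. Let $\e\to0$; since $T$
is arbitrary, the claim follows.
\end{proof}

\begin{proposition}\label{exist}
Under \textup{(A1)} and \textup{(A2)}, problem \eqref{HJB} has a solution that
is Lipschitz on all of $[0,\infty)\times\PP$.
\end{proposition}

The proof, by Perron's method, is in Appendix~\ref{app}. By
Proposition~\ref{comp}, this is the only solution. Denoting it by
$S_tG=U(t,\cdot)$, we obtain a semigroup on the Lipschitz functions on $\PP$.
It preserves order, commutes with the addition of constants, and satisfies
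\begin{equation}\label{contr}
\|S_tG-S_tG'\|_\infty\le\|G-G'\|_\infty .
\end{equation}
Each orbit $\{S_tG\}_{t\ge0}$ is equi-Lipschitz.

\subsection{Ergodic problem}
A continuous $V\colon\PP\to\R$ is an \emph{($L$-viscosity) solution} of
\eqref{E} if $\lambda+\hat H(X,P)\le0$ for all $P\in D^+\hat V(X)$ and
$\lambda+\hat H(X,P)\ge0$ for all $P\in D^-\hat V(X)$. For $t>0$ we have
$D^\pm(\hat V+\lambda t)(t,X)=\{\lambda\}\times D^\pm\hat V(X)$. Hence, for
Lipschitz $V$,
\begin{equation}\label{fixed}
V\text{ solves \eqref{E}}\quad\Longleftrightarrow\quad
S_tV=V+\lambda t\ \text{ for all }t\ge0 .
\end{equation}

\section{Proof of the main result}\label{sec:proof}

Replacing $H$ by $H+\lambda$ preserves (A1), up to the values of the constants,
and replaces $S_t$ by $S_t-\lambda t$. We may therefore take $\lambda=0$ as
soon as $\lambda$ has been found.

\subsection{The ergodic constant}
The next proof combines subadditivity, which also appears in
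\cite[Proposition A.1]{BZ}, with a monotone construction that is standard in
weak KAM theory.

\begin{proposition}\label{erg}
Under \textup{(A1)}, there is exactly one $\lambda\in\R$ for which \eqref{E}
has a Lipschitz solution.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{contr} and \eqref{fixed}: two solutions satisfy
$\|V-V'+(\lambda-\lambda')t\|_\infty\le\|V-V'\|_\infty$ for all $t$.

For existence, put $\alpha(t)=\max S_t0$ and $\beta(t)=\min S_t0$. These
functions are continuous, and $\alpha-\beta$ is bounded because the orbit is
equi-Lipschitz. From $S_t0+\beta(s)\le S_{t+s}0\le S_t0+\alpha(s)$ we see that
$\alpha$ is subadditive and $\beta$ is superadditive. By Fekete's lemma,
$\alpha(t)/t$ and $\beta(t)/t$ have a common finite limit $\lambda$, and
$\beta(t)\le\lambda t\le\alpha(t)$. Thus $S_t0-\lambda t$ is bounded. Normalize
$\lambda=0$. By \eqref{contr}, every orbit is now bounded.

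The functions $f_s=\inf_{t\ge s}S_t0$ are bounded, equi-Lipschitz and
nondecreasing in $s$. They therefore converge uniformly to a Lipschitz function
$f$. Order preservation gives $S_tf_s\le f_{s+t}$, so $S_tf\le f$ by
\eqref{contr}. The orbit of $f$ is thus nonincreasing, as well as bounded and
equi-Lipschitz, and it converges uniformly to a Lipschitz function $V_0$. By
\eqref{contr}, $S_tV_0=\lim_{s\to\infty}S_{t+s}f=V_0$. Now apply \eqref{fixed}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to prove convergence. From now on we assume (A1), (A2) and
(i-SCA$_0$), with $\lambda=0$.

As stated, (i-SCA$_0$) gives no information when $\hat H(X,R)\le0$. However,
changing $P$ and $Q$ in the same way on a small event raises $\hat H$ by a
constant along the whole segment between them. This removes the restriction on
the sign.

\begin{lemma}\label{hidden}
Fix $X\in\HH$ and write $h=\hat H(X,\cdot)$. Let $\mu\in(0,1)$ and
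$R=\mu P+(1-\mu)Q$. If $\min\{h(P),h(Q)\}\le0$, then
\[
h(R)\le\mu h(P)+(1-\mu)h(Q).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $h(Q)\le h(P)$, so that $h(Q)\le0$. We may also
assume $h(R)>h(Q)$, since otherwise the inequality is clear.

Let $A_n=[0,1/n)$ and fix a unit vector $e\in\R^d$. By \eqref{Hhat}, the
function $r\mapsto h(Q+re\mathbf 1_{A_n})$ is continuous and tends to $+\infty$
as $r\to\infty$. So there is $Q_n\in\HH$, equal to $Q$ outside $A_n$, with
$h(Q_n)=0$. Let $P_n$ equal $Q_n$ on $A_n$ and $P$ elsewhere. Then
$R_n=\mu P_n+(1-\mu)Q_n$ equals $Q_n$ on $A_n$ and $R$ elsewhere. The
contributions of $A_n$ cancel in the difference $h(P_n)-h(Q_n)$, so dominated
convergence gives
\[
h(P_n)=h(P_n)-h(Q_n)
=\mathbb E\Big[\big(H(\pi(X),P,m_X)-H(\pi(X),Q,m_X)\big)\mathbf 1_{A_n^c}\Big]
\longrightarrow h(P)-h(Q).
\]
In the same way, $h(R_n)\to h(R)-h(Q)>0$. For large $n$, assumption (i-SCA$_0$)
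with $\eta=h(R_n)$ yields $h(R_n)\le\mu h(P_n)$. In the limit,
$h(R)-h(Q)\le\mu\big(h(P)-h(Q)\big)$.
\end{proof}

\begin{remark}
The lemma concerns only segments with an endpoint in $\{h\le0\}$, so it does
not make $H$ convex. In the example of \cite[Remark 2.2(ii)]{BZ}, this set is
$\{0\}$ at every measure where convexity fails. The lemma relies on the
integral form of $\hat H$: the finite-dimensional assumption of \cite{BS}
places no restriction on the negative values of the Hamiltonian.
\end{remark}

\begin{proof}[Proof of Proposition \ref{mono}]
Let $V_0$ be a Lipschitz solution of \eqref{E}, and put $B=\|G-V_0\|_\infty$.
By \eqref{contr} and \eqref{fixed}, $|U-V_0|\le B$. Let $L$ be a Lipschitz
constant for both $\hat U$ and $\hat V_0$, and set $\Lambda=C_HL^2+K_0$. Fix
$\eta>0$ and $\mu\in(0,1)$, and define
\[
\kappa=(1-\mu)\psi_\eta/\Lambda,\qquad W=\mu U+(1-\mu)V_0 .
\]

\noindent\textit{Step 1.} (An inequality for $\hat H$)
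Suppose that $\|P\|_2,\|Q\|_2\le L$ and $\hat H(X,Q)\le0$. Then
$R=\mu P+(1-\mu)Q$ satisfies
\begin{equation}\label{key}
(1+\kappa)\hat H(X,R)\le\mu\hat H(X,P)+\kappa\eta .
\end{equation}
Indeed, if $\hat H(X,R)\ge\eta$, add the bound
$\kappa\hat H(X,R)\le\kappa\Lambda=(1-\mu)\psi_\eta$ to the conclusion of
(i-SCA$_0$). Otherwise, add $\kappa\hat H(X,R)\le\kappa\eta$ to the inequality
$\hat H(X,R)\le\mu\hat H(X,P)$ given by Lemma~\ref{hidden}.

\smallskip\noindent\textit{Step 2.} (A subsolution)
Let $t>0$ and $(a,R)\in D^+\hat W(t,X)$. Lemma~\ref{calc}(i) gives
$(a_n,P_n)\in D^+\hat U(t_n,X_n)$ and $Q_n\in D^+\hat V_0(Y_n)$, with
$t_n\to t$ and $X_n,Y_n\to X$, such that
\[
\mu a_n\to a,\qquad R_n:=\mu P_n+(1-\mu)Q_n\to R .
\]
Here $\|P_n\|_2,\|Q_n\|_2\le L$ and $\hat H(Y_n,Q_n)\le0$. Using \eqref{key} at
$Y_n$, then \eqref{Hhat}, and then the subsolution property of $U$, we get
\[
\mu a_n+(1+\kappa)\hat H(Y_n,R_n)
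\le\mu\big(a_n+\hat H(X_n,P_n)\big)+\kappa\eta+o(1)\le\kappa\eta+o(1).
\]
Hence $a+(1+\kappa)\hat H(X,R)\le\kappa\eta$. That is, $W-\kappa\eta t$ is a
subsolution for the Hamiltonian $(1+\kappa)H$.

\smallskip\noindent\textit{Step 3.} (Comparison)
The Hamiltonian $(1+\kappa)H$ satisfies (A1), and $U((1+\kappa)t,m)$ is a
Lipschitz solution of the corresponding equation. Since $|W-U|\le(1-\mu)B$
everywhere, Proposition~\ref{comp} gives
\[
U(t,m)-U(t+\kappa t,m)\le\kappa\eta t+2(1-\mu)B
=\kappa t\Big(\eta+\frac{2B\Lambda}{\psi_\eta t}\Big).
\]
As $\mu$ ranges over $(0,1)$, the increment $s=\kappa t$ ranges over
$(0,\psi_\eta t/\Lambda)$. This proves \eqref{est} for such $s$, with
$C=2B\Lambda$. For larger $s$, divide $[t,t+s]$ into intervals of length less
than $\psi_\eta t/\Lambda$ and add the estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two assertions are Propositions~\ref{comp}, \ref{exist} and
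\ref{erg}. The orbit $\{S_tG\}_{t\ge0}$ is bounded and equi-Lipschitz, hence
relatively compact in $C(\PP)$. Let $V=\lim S_{t_n}G$, with $t_n\to\infty$, be
any of its limit points; it is Lipschitz. By \eqref{contr} and \eqref{est},
\[
S_sV=\lim_{n\to\infty}S_{t_n+s}G\ge V-\eta s\qquad\text{for all }s,\eta>0,
\]
so $S_sV\ge V$. Using \eqref{contr} again,
\[
S_{t_n+s}G\ge S_sV-\|S_{t_n}G-V\|_\infty\ge V-\|S_{t_n}G-V\|_\infty
\qquad\text{for all }s\ge0 .
\]
Every limit point $V'$ therefore satisfies $V'\ge V$. Exchanging their roles
gives $V'=V$, so $S_tG\to V$ uniformly. Finally,
$S_sV=\lim_{t\to\infty}S_{t+s}G=V$, and $V$ solves \eqref{E} by \eqref{fixed}.
\end{proof}

\appendix
\section{Technical results}\label{app}

\subsection{Variational principle}
We quote the following case of a theorem of Stegall \cite{St}; see also
\cite[Chapter 6]{BoZ}. Its use for doubling variables in infinite dimensions
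goes back to \cite{CL}.

\begin{lemma}\label{stegall}
Let $\Psi$ be continuous and bounded above on a nonempty closed bounded convex
subset of a Hilbert space. There are continuous linear forms $\ell$ of
arbitrarily small norm such that $\Psi+\ell$ attains its maximum on that set.
\end{lemma}

\subsection{Technical proofs}

\begin{proof}[Proof of Lemma \ref{calc}]
Choose a $C^1$ function $\phi$ with $\phi(z)=f(z)$, $\nabla\phi(z)=\zeta$ and
$f-\phi\le-|\cdot-z|^2$ on a closed ball $\mathcal B$ centered at $z$.

(i) Say $f_2$ is $L$-Lipschitz. On $\mathcal B\times\mathcal B$,
\[
\Psi_n(x,y):=f_1(x)+f_2(y)-\phi(x)-n|x-y|^2
\le-|x-z|^2-\frac n2|x-y|^2+\frac{L^2}{2n},
\]
and $\Psi_n(z,z)=0$. By Lemma~\ref{stegall}, $\Psi_n$ plus a linear form of
norm at most $1/n$ has a maximum point $(x_n,y_n)$. Then
$\Psi_n(x_n,y_n)\ge-O(1/n)$, so $x_n,y_n\to z$, and these points are eventually
interior to $\mathcal B$. Varying $x$ and $y$ separately, we find
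\[
\xi_n=\nabla\phi(x_n)+2n(x_n-y_n)+O(1/n)\in D^+f_1(x_n),\qquad
\xi_n'=2n(y_n-x_n)+O(1/n)\in D^+f_2(y_n).
\]
Their sum tends to $\zeta$. Since $|\xi_n'|\le L$, both sequences are bounded.

(ii) Take $w_n\in\mathcal S$ with $w_n(z)\ge f(z)-1/n$. On $\mathcal B$ we have
$w_n-\phi\le-|\cdot-z|^2$. By Lemma~\ref{stegall}, $w_n-\phi$ plus a linear
form of norm at most $1/n$ has a maximum point $x_n$ in $\mathcal B$. As
before, $x_n\to z$, and for large $n$ we obtain
$\xi_n=\nabla\phi(x_n)+O(1/n)\in D^+w_n(x_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $M=\sup\{|\hat H(X,P)|:X\in\HH,\ \|P\|_2\le C_G\}$ and
$u_\pm=\hat G\pm Mt$. Then $u_-$ is a subsolution and $u_+$ is a supersolution.
By the lower bound in \eqref{Hhat}, we can choose $L\ge M+C_G$ so that
\begin{equation}\label{coer}
a\ge-M\ \text{ and }\ a+\hat H(X,P)\le0\quad\Longrightarrow\quad|(a,P)|<L .
\end{equation}
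Let $\mathcal S$ be the set of $L$-Lipschitz subsolutions $w$ on
$[0,\infty)\times\HH$ with $u_-\le w\le u_+$. It contains $u_-$. Its supremum
$u$ belongs to $\mathcal S$, by Lemma~\ref{calc}(ii) and the continuity of
$\hat H$.

For $\gamma X=X\circ\tau+Z$ in $\Gamma$, we have
$\hat H(\gamma X,P\circ\tau)=\hat H(X,P)$ and $\hat G(\gamma X)=\hat G(X)$. So
$(t,X)\mapsto w(t,\gamma X)$ lies in $\mathcal S$ whenever $w$ does, and $u$ is
$\Gamma$-invariant. By \eqref{quot}, $u$ is the lift of a Lipschitz function
$U$, and $U(0,\cdot)=G$. It remains to show that $u$ is a supersolution.

\smallskip\noindent\textit{Step 1.} (A bound in time)
For $s>0$, let $w=u_-$ for $t\le s$ and $w(t,X)=u(t-s,X)-Ms$ for $t\ge s$. This
function is $L$-Lipschitz and lies between $u_-$ and $u_+$. It is clearly a
subsolution for $t>s$. At points with $0<t\le s$ it touches $u_-$ from above,
so $D^+w\subset D^+u_-$ there. Hence $w\in\mathcal S$, and therefore
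\begin{equation}\label{time}
u(t-s,X)\le u(t,X)+Ms\qquad\text{for }0<s\le t .
\end{equation}

\noindent\textit{Step 2.} (The supersolution property)
Suppose that a $C^1$ function $\phi$ touches $u$ from below at $z=(t,X)$, with
$t>0$, and that $(a,P)=\nabla\phi(z)$ satisfies $a+\hat H(X,P)<0$. Then
$u(z)<u_+(z)$, since otherwise $\phi$ would also touch the supersolution $u_+$
from below. By \eqref{time} we have $a\ge-M$, so $|\nabla\phi(z)|<L$ by
\eqref{coer}.

For small $r>0$, the function $\phi_r=\phi+r^2-|\cdot-z|^2$ is therefore an
$L$-Lipschitz classical subsolution lying below $u_+$ on the ball
$\{|\cdot-z|<2r\}$. Moreover, $\phi_r\le u$ on $\{r\le|\cdot-z|<2r\}$.
Replacing $u$ by $\max\{u,\phi_r\}$ on this ball produces an element of
$\mathcal S$ that exceeds $u$ at $z$. This contradicts the definition of $u$.
\end{proof}

\end{document}
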